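# Ground states of arbitrary spin-½ central spin models in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact solutions of central spin models require finely tuned, Richardson-Gaudin, couplings. We prove that the ground-state problem is tractable without any tuning. For $L$ bath spins with arbitrary anisotropic couplings and arbitrary local fields, a deterministic classical algorithm finds the ground-state energy to additive error $\varepsilon$, and a state attaining it to the same accuracy, in time quasi-polynomial in $L/\varepsilon$. No spectral gap, symmetry or sign condition is assumed. The state is a superposition of quasi-polynomially many product states of the bath, and these are constructed from the couplings alone. In particular, the local Hamiltonian problem for qubits on a star graph can be solved in quasi-polynomial time.

## 1. Introduction

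A central spin model describes one spin interacting with a bath of mutually non-interacting spins. With isotropic couplings and a field on the central spin it is one of Gaudin's commuting Hamiltonians [1]. Claeys, Dimo, De Baerdemacker and Faribault [2] parametrised integrable XYZ couplings in an arbitrarily oriented field, with the aim of treating more realistic baths at sizes beyond exact diagonalisation. Eigenstates of these models were later constructed in [3, 4], and the XX case was solved in [5]. All of these solutions tie the couplings of the different bath spins to one another.

This paper asks whether the ground state remains accessible when the couplings are arbitrary. In the language of complexity theory, this is the local Hamiltonian problem for qubits on a star graph. Bansal, Bravyi and Terhal [6] noted in 2007 that its complexity was unknown. They gave an approximation scheme, for couplings of comparable strength, whose additive error is a fixed fraction of the total coupling strength and hence proportional to $L$. Inverse-polynomial accuracy has been reached under sign conditions: classically for Heisenberg antiferromagnets on star-like graphs [7], and on a quantum computer for Suzuki-Fisher Hamiltonians [8].

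We obtain inverse-polynomial accuracy for every spin-½ central spin model, in classical quasi-polynomial time. The star problem is therefore not NP-hard or QMA-hard unless the corresponding class admits quasi-polynomial classical algorithms. On a line of qubits, by contrast, the problem is QMA-complete [9].

The method rests on the form of imaginary-time evolution. Along each history of the central spin, every bath spin evolves by a matrix in $SL_2(\mathbb C)$ that depends analytically on its couplings. While these matrices are of moderate size, a few of them determine the others by interpolation. Once a matrix is large, its unit determinant makes it almost of rank one, which fixes the state of that spin. The difficulty is that histories carry operator weights, not probabilities, so atypical histories cannot simply be dropped.

Section 2 defines the models and Section 3 states the result and its consequences. Section 4 gives the algorithm and reduces its analysis to one proposition, which is proved in Appendices A and B. Section 5 concludes.

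## 2. Central spin models

*Richardson-Gaudin models.* – Each conserved charge of [2] is a central spin Hamiltonian with diagonal couplings $\Gamma^x_j,\Gamma^y_j,\Gamma^z_j$. These are fixed by one inhomogeneity per spin and a few global constants, and there are no fields on the bath. The general model has twelve free parameters per bath spin:

$$H=\vec B\cdot\vec\sigma_0+\sum_{j=1}^L\Big(\vec b_j\cdot\vec\sigma_j+\sum_{\alpha,\beta}\Gamma_j^{\alpha\beta}\sigma_j^\alpha\sigma_0^\beta\Big).\tag{1}$$

*General central systems.* – We allow more than a single spin at the centre. Fix $K$ and put $d=3K$. A *central system* is a finite-dimensional Hilbert space $\mathcal K$ with Hermitian operators $H_c$ and $M_1=1,M_2,\dots,M_K$, where $\|M_\mu\|\le1$. Neither $\dim\mathcal K$ nor $H_c$ is restricted. Each bath spin has a coupling matrix $P_j\in\mathbb R^{3\times K}=\mathbb R^d$, and

$$H=H_c+\sum_{j=1}^LV_j,\qquad V_j=\sum_{\alpha=x,y,z}\mathsf B^\alpha(P_j)\,\sigma_j^\alpha,\qquad \mathsf B^\alpha(P)=\sum_{\mu=1}^KP_{\alpha\mu}M_\mu .\tag{2}$$

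Equation (1) is the case $K=4$. We take the entries of the $P_j$ to be rational and in $[-1,1]$. Polynomially larger couplings reduce to this case by rescaling. The ground-state energy is denoted $E_0$.

## 3. Ground states for arbitrary couplings

For $0<\varepsilon<1/2$ write $N=\exp\big[O\big(\log^{6K+7}(L/\varepsilon)\big)\big]$, where the constant depends only on $K$.

**Theorem 1.** *Given $P_1,\dots,P_L$ and $\varepsilon$, a deterministic algorithm outputs at most $N$ product vectors in $(\mathbb C^2)^{\otimes L}$, with entries in $\mathbb Q(i)$, in time $N$ times a polynomial in the input length. Their span $\mathcal W$ has the following property. For every central system, $\mathcal K\otimes\mathcal W$ contains a state of energy at most $E_0+\varepsilon$.*

**Corollary 2.** *Suppose also that $H_c$ and the $M_\mu$ are given as matrices over $\mathbb Q(i)$. Then $E_0$ can be computed to additive error $\varepsilon$, together with a state of energy at most $E_0+\varepsilon$, in time $N$ times a polynomial in the input length.*

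The state has Schmidt rank at most $N$ across every bipartition of the system. It is therefore a matrix product state of quasi-polynomial bond dimension, in any ordering of the spins, with polylogarithmic entanglement entropy. The area law of [10] for fully connected models assumes a spectral gap, whereas none is needed here.

*Connection to impurity models.* – For an impurity in a bath of free fermions, Bravyi and Gosset [11] found a quasi-polynomial algorithm, recently improved to polynomial time [12, 13]. We share their strategy of diagonalising $H$ in an explicit small subspace. Their construction of the subspace uses linear changes of basis among the bath modes, which a spin bath does not admit.

Several of our other ingredients have precedents. Sums over histories are standard for spin baths [14], and expansions in coherent states are used numerically for the spin-boson model [15]. Our norm on functions of histories is modelled on Eymard's Fourier algebra [16]. Bases of maximal volume are the barycentric spanners of [17], and the perturbation in Section 4.1 is a device of Erdős [18].

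*Specific limits and extensions.* – The energy estimate of Corollary 2 extends to three further classes.

(i) *Several central spins.* Taking $K=1+3c$ covers every two-body qubit Hamiltonian whose interaction graph has a vertex cover of fixed size $c$.

(ii) *Bath spins of any length.* Suppose that spin $j$ has length $s_j$, with $\sigma_j^\alpha$ replaced by $2S_j^\alpha$ in (2). Replace it by $2s_j$ qubits with equal couplings, so that $L$ becomes $\sum_j2s_j$. This only adds sectors of total spin $J<s=s_j$, and these do not lower $E_0$.

To see this for $J>0$, embed spin $J$ in the product of spins $s$ and $s-J$ and trace out the second factor. This is the optimal cloning map [19]. By the projection theorem, its adjoint sends $\vec S^{(s)}$ to $\frac{s+1}{J+1}\vec S^{(J)}$. Mixing the output with the maximally mixed state reduces the factor to one, which gives a channel that preserves the energy. For $J=0$, prepare the maximally mixed state.

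(iii) *Non-integrable pairing models.* Let $H=h-\sum_{\mu=1}^\kappa A_\mu^\dagger A_\mu$, with $\kappa$ fixed, $h=\sum_j\vec b_j\cdot\vec\sigma_j$ and $A_\mu=\sum_j\vec a_{\mu j}\cdot\vec\sigma_j$, for bounded real $\vec b_j$ and complex $\vec a_{\mu j}$. This includes the grand-canonical reduced BCS model with arbitrary separable form factors. With a centre of dimension $\kappa+1$, the Hamiltonian

$$h+\Delta(1-|0\rangle\langle0|)+\sqrt\Delta\sum_\mu\big(|\mu\rangle\langle0|A_\mu+\text{h.c.}\big)$$

has the form (2). Its Schur complement at energy $E$ is $h-E-\sum_\mu A_\mu^\dagger\,\Delta(\Delta+h-E)^{-1}A_\mu$. The two ground-state energies thus differ by $O(L^4/\Delta)$, and a polynomially large $\Delta$ suffices.

## 4. Solution method

Below, $C$ denotes a constant that depends only on $K$ and may change from line to line. Fix an integer $a$ that is large in terms of these constants. Let $\nu=2^\ell$ be the least power of two exceeding $L$, $1/\varepsilon$ and a large threshold depending on $K$ and $a$. Set

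$$R=\nu^{30d},\quad r=a^2\ell^2,\quad\delta=2^{-r},\quad k_0=6d\,\ell\, r^{d+1},\quad k_1=6a\ell k_0,\quad k=a\ell^2k_0 .$$

For a $2\times2$ matrix $x$, we write $|x|$ for the operator norm.

### 4.1 Couplings in general position

Choose a prime $p\in(L,2L]$. Move each entry of each $P_j$ by at most $p\nu^{-4}$, so that $\nu^4P_j$ becomes an integer vector congruent to $(1,j,\dots,j^{d-1})$ modulo $p$. This changes $H$ by at most $2d\nu^{-2}\le\varepsilon/4$ in norm.

For a set $B$ of $d$ spins let $v(B)=|\det(P_j)_{j\in B}|$. A Vandermonde determinant is non-zero modulo $p$, and the new entries are bounded by $2$. Hence

$$\nu^{-4d}\le v(B)\le\nu\qquad\text{for every }B.\tag{3}$$

From now on $H$ denotes the perturbed Hamiltonian and $\Psi$ any normalised ground state of it.

### 4.2 Freezing the bath spins

One step of the algorithm takes a set $A$ of *active* spins with $|A|>k_0$ and proceeds as follows.

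*Ordering.* – Choose successive disjoint *blocks* $B_1,B_2,\dots$ of $d$ spins, each maximising $v$ among the spins of $A$ not yet chosen. Number the spins of $A$ in this order, with any leftovers last, and put $v(A)=v(B_1)$. By Cramer's rule, the coupling of any spin after $B_s$ is a combination of the couplings in $B_s$ with coefficients in $[-1,1]$.

*Marked spins.* – Call the first $k_0$ spins *anchors*. Divide the others into at most $\ell$ groups $I_n=\{j:2^nk_0<j\le2^{n+1}k_0\}$, $n\geq0$. Each group has a subset of at most $r^d$ *nodes* such that, for all $j\in I_n$ and all polynomials $Q$ of degree less than $r$,

$$Q(P_j)=\sum_{i\text{ node of }I_n}\lambda_{ji}\,Q(P_i),\qquad|\lambda_{ji}|\le1.\tag{4}$$

Indeed, among the vectors of monomials evaluated at the $P_j$, take a basis of their span with maximal Gram determinant. Anchors and nodes form the set $\mathcal M$ of *marked* spins. There are at most $k_0/r$ nodes.

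*Labels.* – A *label* $\gamma$ assigns to each node $i$ a $2\times2$ matrix $\hat g_i$ with entries in $\delta\mathbb Z[i]$ of modulus at most $\nu R$. There are at most $\nu^{Ck_0}$ labels. For unmarked $j$ put $\hat g_j=\sum_i\lambda_{ji}\hat g_i$, so that $|\hat g_j|\le R^2$.

Call $j$ *frozen* if a largest entry of $\hat g_j$ has modulus at least $\nu^2$. In that case let $\tilde g_j$ be the rank-one matrix that agrees with $\hat g_j$ in the row and column of this entry, so that

$$|\hat g_j-\tilde g_j|\le\nu^{-2}|\det\hat g_j|.\tag{5}$$

Otherwise put $\tilde g_j=\hat g_j$.

*The next active set.* – From the unmarked, unfrozen spins, greedily remove disjoint $d$-sets $B$ with $v(B)\ge v(A)/2$. If $k_1$ such sets are found, *discard* the label. Otherwise *retain* it and let $A_\gamma$ be the set that remains. Every $d$-subset of $A_\gamma$ then has $v<v(A)/2$. The marked and removed spins, at most $k$ in number, are called *free*.

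Let $\mathcal O_\gamma$ be the span of the tensor-product operators that act as $\tilde g_j$ on all but at most $k$ of the unmarked spins of $A$. Their factors on the rest of the system are arbitrary.

**Proposition 3.** *There are operators $\Lambda_\gamma\in\mathcal O_\gamma$, one for each retained label, such that*

$$\sum_\gamma\|\Lambda_\gamma\|\le\nu^{Ck_0},\qquad\Big\|\Psi-\sum_\gamma\Lambda_\gamma\Psi\Big\|\le\nu^{(C-a\ell)k_0}.$$

The algorithm never computes these operators. It uses only the labels.

### 4.3 The variational space

Start with all spins active and apply the step recursively to each $A_\gamma$. Stop when at most $k_0$ active spins remain, and declare those free. Since $v(A)$ halves at each step, (3) bounds the depth of the resulting tree by $(4d+2)\ell$.

Consider a branch $\gamma_1,\gamma_2,\dots$ of the tree. If spin $j$ is frozen at step $s$, set

$$\psi_j=\tilde g_j^{(1)}\cdots\tilde g_j^{(s-1)}c_j,$$

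where $c_j$ is a non-zero column of $\tilde g_j^{(s)}$. If this vector vanishes, or if $j$ is free, set $\psi_j=|{\uparrow}\rangle$.

For every branch, the algorithm lists all vectors obtained from $\bigotimes_j\psi_j$ by replacing at most $k'=(8d+5)\ell k$ factors by $|{\uparrow}\rangle$ or $|{\downarrow}\rangle$. Their number is at most

$$\nu^{C\ell k_0}(2L+1)^{k'}=\exp[O(\ell^{2d+7})].$$

Blocks and nodes can be found by exhaustive search within this bound. All entries lie in $\mathbb Q(i)$ and have polylogarithmic bit length.

*Proof of Theorem 1.* Apply Proposition 3 at the root. In each term $\Lambda_\gamma\Psi$, apply it again to $\Psi$ with the active set $A_\gamma$, and continue down the tree. This gives

$$\Big\|\Psi-\sum_{\text{branches}}\Lambda_{\gamma_1}\Lambda_{\gamma_2}\cdots\Psi\Big\|\le\nu^{(C\ell-a\ell)k_0}\le\nu^{-k_0}.$$

Expand each $\Lambda$ into tensor products. In a given term, the free spins and the exceptional spins of all the steps number at most $k'$. Any other spin $j$ is frozen at some step $s$. It is acted on by $\tilde g_j^{(1)}\cdots\tilde g_j^{(s)}$ times some matrix on the right, and this product has range in $\mathbb C\psi_j$. The sum over branches therefore lies in $\mathcal K\otimes\mathcal W$.

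Let $\Pi$ be the projector onto $\mathcal K\otimes\mathcal W$. It commutes with $H_c$. With $E$ the energy of $\Psi$ and $V=\sum_jV_j$,

$$\langle\Psi|\Pi(H-E)\Pi|\Psi\rangle=-\langle\Psi|\Pi V(1-\Pi)|\Psi\rangle\le2d\nu^{1-k_0}.$$

After normalisation, $\Pi\Psi$ has energy at most $E+\varepsilon/2$. Undoing the perturbation of Section 4.1 costs at most another $\varepsilon/2$. ∎

### 4.4 Energies and local observables

*Proof of Corollary 2.* Apply Theorem 1 with $\varepsilon/2$. Overlaps and matrix elements of the original Hamiltonian between the listed product vectors can be computed exactly. Exact Gaussian elimination decides whether $H-E$ is positive semidefinite on $\mathcal K\otimes\mathcal W$, and returns a vector of energy below $E$ if it is not. Bisection in $E$ completes the algorithm. ∎

Expectation values of product observables in the output state are computed in the same way. If the ground state is unique with gap $\Delta$, the output has squared overlap at least $1-\varepsilon/\Delta$ with it. An inverse-polynomial gap thus gives all ground-state polarisations and correlation functions to inverse-polynomial accuracy.

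## 5. Conclusions

The ground-state problem of a spin-½ central spin model can be solved in quasi-polynomial time whether or not the model is integrable. The reason is that a spin bath coupled through finitely many operators can be compressed to a space of quasi-polynomial dimension, whatever it is coupled to.

We have not optimised the exponent $6K+7$, and the algorithm is not practical as it stands. We leave open whether polynomial time is possible and whether the result extends to finite temperature. The argument uses, through (5), that a large $2\times2$ matrix of unit determinant is close to rank one. It does not cover quadrupolar terms on the bath spins.

## Appendix A. Sums over paths

Fix the active set $A$. Absorb the other spins into the central system, and shift $H_c$ so that $H\ge0$ and $H\Psi=0$. For $S\subseteq A$ write $H_{A\setminus S}=H_c+\sum_{j\in A\setminus S}V_j$. Put $\eta=\nu^{-4d-1}$ and $\beta=k/\eta$.

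Let $1/\tau$ be a large integer, chosen after all other parameters. For each *letter* $m=\pm Ke_\mu\in\mathbb R^K$ and each $X\in\mathbb C^{3\times K}$, define

$$W_m=e^{-\tau H_c/2}\,\frac{1\pm M_\mu}{2K}\,e^{-\tau H_c/2}\ge0,\qquad g_m(X)=e^{-\tau(Xm)\cdot\vec\sigma}\in SL_2(\mathbb C).$$

For an integer $0\le t\le\beta$, a *path* is a word $\omega=(m_1,\dots,m_{t/\tau})$. For a function $F$ on paths, with values in the operators on the active spins, put

$$\langle F\rangle_t=\sum_\omega W_{m_1}\cdots W_{m_{t/\tau}}\otimes F(\omega).$$

Let $G^t(X)=g_{m_1}(X)\cdots g_{m_{t/\tau}}(X)$. We write $G_j=G^t(P_j)$, both for the matrix and for its action on spin $j$, and $G_S=\prod_{j\in S}G_j$. Since $\sum_mW_m\otimes\bigotimes_jg_m(P_j)=1-\tau H+O(\tau^2)$, we have $\langle G_A\rangle_t=e^{-tH}+O(\tau)$.

*Two norms.* – For a scalar function $f$ on paths, let $\|f\|_{\mathfrak B}$ be the infimum of $\|\xi\|\|\xi'\|$ over all representations

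$$f(\omega)=\langle\xi,\,U_1(m_1)U_2(m_2)\cdots U_{t/\tau}(m_{t/\tau})\,\xi'\rangle,$$

where the $U_n(m)$ are unitaries on some Hilbert space. Direct sums and tensor products of representations show that this is a submultiplicative norm with $\|1\|_{\mathfrak B}=1$. It is finite, because the indicator of a path has such a representation. For a $2\times2$ matrix function, $\|\cdot\|_{\mathfrak B}$ denotes the sum of the norms of the entries. Finally, put

$$\|F\|_*=\sup\{\|\langle fF\rangle_t\|:\|f\|_{\mathfrak B}\le1\}.$$

If $F'$ is a scalar function, or a matrix function acting on one spin, expanding in matrix units gives

$$\|F'F\|_*\le\|F'\|_{\mathfrak B}\,\|F\|_*.\tag{A.1}$$

*Probes.* – The next lemma says that removing real spins leaves room for fictitious ones with complex couplings. We say that $S\subseteq A$ *supports* the *probes* $X_1,\dots,X_q\in\mathbb C^d$ if

$$\operatorname{Re}X_b=\sum_{i\in S}c_{bi}P_i,\qquad\sum_b|c_{bi}|\le\tfrac13\ \text{ for each }i.$$

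Averaging gives a sufficient condition:

(∗) $S$ contains $6q$ disjoint $d$-sets, each of which expresses every $\operatorname{Re}X_b$ with coefficients in $[-2,2]$.

Only $q\le L$ and probes with entries bounded by $4$ will occur.

**Lemma A.1.** *Let $S$ support $X_1,\dots,X_q$, with $q\ge0$, and let $u_b$ be an entry of $G^t(X_b)$. For small enough $\tau$,*

$$\|u_1\cdots u_q\,G_{A\setminus S}\|_*\le2.$$

*If $|S|\ge d$, then also $\|G_{A\setminus S}\|_*\le2e^{-\eta t}$.*

*Proof.* Evaluate $H\ge0$ in states of the spins $i\in S$ with Bloch vectors $\vec n_i$. This gives

$$H_{A\setminus S}+\sum_{i\in S}\vec n_i\cdot\vec{\mathsf B}(P_i)\ge0\qquad\text{whenever all }|\vec n_i|\le1.\tag{A.2}$$

Add one qubit for each probe and let $\tilde H=H_{A\setminus S}+\sum_b\vec{\mathsf B}(\operatorname{Re}X_b)\cdot\vec\sigma_b$. This operator is the average, over all choices of axes $\alpha_b$, of

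$$H_{A\setminus S}+3\sum_b\mathsf B^{\alpha_b}(\operatorname{Re}X_b)\,\sigma_b^{\alpha_b}.$$

On a joint eigenspace $\sigma_b^{\alpha_b}=s_b$, the latter has the form (A.2) with $\vec n_i=3\sum_bc_{bi}s_b\vec e_{\alpha_b}$. Hence $\tilde H\ge0$.

Represent $f$ as above. Then $\langle fu_1\cdots u_qG_{A\setminus S}\rangle_t$ is a matrix element, in the probe and auxiliary spaces, of the product of the operators

$$T_n=\sum_mW_m\otimes e^{-\tau Y_m}\otimes U_n(m),\qquad Y_m=\sum_{j\in A\setminus S}(P_jm)\cdot\vec\sigma_j+\sum_b(X_bm)\cdot\vec\sigma_b .$$

Write $Y_m=Y_m'+iY_m''$ with $Y_m',Y_m''$ Hermitian, and put $Z_m=W_m\otimes e^{-\tau Y'_m}\ge0$. Then

$$T_n=\sum_mZ_m^{1/2}\big(e^{-i\tau Y_m''}\otimes U_n(m)\big)Z_m^{1/2}+O(\tau^2),$$

uniformly in the $U_n(m)$. The middle factors are unitary, so the Cauchy-Schwarz inequality gives

$$\|T_n\|\le\Big\|\sum_mZ_m\Big\|+O(\tau^2)=\|1-\tau\tilde H\|+O(\tau^2)\le1+O(\tau^2).$$

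Multiplying at most $\beta/\tau$ such bounds proves the first claim.

For the second, let $P_*$ have the single non-zero entry $(P_*)_{z1}=1$, so that $\mathsf B^z(P_*)=1$. By (3) and Cramer's rule, $\eta P_*=\sum_ic_iP_i$ over $d$ spins of $S$, with $|c_i|\le1$. Taking $\vec n_i=-c_i\vec e_z$ in (A.2) gives $H_{A\setminus S}\ge\eta$. Hence $\|T_n\|\le1-\tau\eta+O(\tau^2)$. ∎

The following lemma takes the place of Markov's inequality.

**Lemma A.2.** *Let $u,h$ be scalar functions and $c\neq0$ a constant. If $uF=(c+h)F$ and $\|h\|_{\mathfrak B}\le|c|/2$, then $\|F\|_*\le(2/|c|)^q\|u^qF\|_*$ for every integer $q\ge0$.*

*Proof.* We have $F=(c+h)^{-q}u^qF$, and the Neumann series gives $\|(c+h)^{-1}\|_{\mathfrak B}\le2/|c|$. ∎

*Cutoffs.* – Let $\mathcal U_s=\{x\in SL_2(\mathbb C):|x-1|\le s\}$. Inversion on $SL_2(\mathbb C)$ is the adjugate, which is linear and preserves $|\cdot|$, so $\mathcal U_s^{-1}=\mathcal U_s$. For bounded $s$, the Haar volume of $\mathcal U_s$ is comparable to $s^6$. The volume of $\{|x|\le Y\}$ is at most $CY^4$.

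For a bounded measurable set $E$ and a *scale* $s\le1/2$, define

$$\phi_E(x)=\frac1{\operatorname{vol}\mathcal U_s}\int_{\mathcal U_s}1_E(xy)\,dy,\qquad\kappa_E=\Big(\frac{\operatorname{vol}E}{\operatorname{vol}\mathcal U_s}\Big)^{1/2}.$$

We evaluate such functions at $x=G^{t'}(X)$ with $t'\le t$. For $f_1,f_2\in L^2$, the function $\int f_1(xy)f_2(y)\,dy$ is a coefficient of the unitary regular representation. Its $\mathfrak B$-norm is thus at most $\|f_1\|_2\|f_2\|_2$. For any matrix $h$ we have $x-h=(xy-h)y^{-1}+h(y^{-1}-1)$, and therefore

$$\|\phi_E\|_{\mathfrak B}\le\kappa_E,\qquad\|\phi_E(x)(x-h)\|_{\mathfrak B}\le C\kappa_E\Big(\sup_{y\in E}|y-h|+s|h|\Big).\tag{A.3}$$

We need three instances. In (b) and (c) the scale satisfies $s\le1/100$.

(a) Let $\theta=\phi_E$ with $E=\{|y|\le R\}$ and $s=1/2$. Then $\theta=1$ for $|x|\le R/2$ and $\theta=0$ for $|x|>2R$. Both $\theta(x)$ and $\theta(x)x$ have $\mathfrak B$-norm at most $CR^3$.

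(b) Let $\mathcal N_s$ be a maximal set of group elements $g$ for which the sets $g\,\mathcal U_{s/3}$ are disjoint. It has at most $Cs^{-6}Y^4$ elements with $|g|\le Y$. Partition the group into sets $E_g\subseteq g\,\mathcal U_s$ and put $\phi_g=\phi_{E_g}$. Then $\sum_g\phi_g=1$, $\|\phi_g\|_{\mathfrak B}\le C$, and $\phi_g$ is supported in $g\,\mathcal U_{3s}$.

(c) For any $2\times2$ matrix $h$, let $\chi_h=\phi_E$ with $E=\{y:|y^{-1}h-1|\le7s\}$. This set lies in a translate of $\mathcal U_{Cs}$, and $|y-h|\le8s|h|$ on it. Hence

$$\|\chi_h\|_{\mathfrak B}\le C,\qquad\|\chi_h(x)(x-h)\|_{\mathfrak B}\le Cs|h|.\tag{A.4}$$

Moreover, $\chi_h(x)=1$ whenever $|x^{-1}h-1|\le3s$. In particular, $\chi_g\phi_g=\phi_g$ at equal scales. Finally, $\chi_h$ vanishes identically unless $|\det h|\le2$.

## Appendix B. Proof of Proposition 3

Put $\rho=R^{-4}$. Call a quantity *negligible* if its norm is at most $\nu^{(C-a\ell)k_0}$. A sum of $\nu^{Ck_0}$ negligible quantities is again negligible. Note that $\delta=\nu^{-a^2\ell}$ and $2^{-k}=\nu^{-a\ell k_0}$.

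### B.1 Stopping the evolution

Let $\Theta_t=\prod_{i\in\mathcal M}\theta(G^t(P_i))$, so that $\Theta_0=1$. Summing over the last $1/\tau$ letters and using $e^{-H}\Psi=\Psi$ gives

$$\langle\Theta_{t-1}G_A\rangle_t\Psi=\langle\Theta_{t-1}G_A\rangle_{t-1}\Psi+O(\tau).$$

Telescoping yields

$$\Psi=\sum_{t=1}^\beta\langle(\Theta_{t-1}-\Theta_t)G_A\rangle_t\Psi+\langle\Theta_\beta G_A\rangle_\beta\Psi+O(\tau).$$

By (a), (A.1) and Lemma A.1 with $S=\mathcal M$, the term containing $\langle\Theta_\beta G_A\rangle_\beta$ has norm at most $\nu^{Ck_0}e^{-k}$. It is negligible, and so is the $O(\tau)$ term for small $\tau$.

Insert the partition of unity (b) for each marked spin, at scale $\rho$ for anchors and scale $\delta$ for nodes. This splits the sum into *cells* $\langle fG_A\rangle_t\Psi$, with

$$f=(\Theta_{t-1}-\Theta_t)\prod_{i\in\mathcal M}\phi_{g_i}(G_i),\qquad\|f\|_{\mathfrak B}\le\nu^{Ck_0}.$$

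The norm of $G^t(P_i)$ changes by at most a factor $C$ in unit time. So if $f$ is not identically zero, then $|g_i|\le CR$ for every marked $i$, and $|g_{i_*}|\ge R/C$ for some marked $i_*$. There are at most $k_0/r$ nodes, so the number of non-zero cells is at most $\nu^{Ck_0}$.

For each node, round $g_i$ to a grid matrix $\hat g_i$ with $|\hat g_i-g_i|\le2\delta$. This assigns a label $\gamma$ to the cell. We will prove two statements:

- If $\gamma$ is discarded, then $\langle fG_A\rangle_t$ is negligible.
- If $\gamma$ is retained, then $\langle fG_A\rangle_t$ differs negligibly from an element of $\mathcal O_\gamma$.

Since $\|\langle fG_A\rangle_t\|\le2\|f\|_{\mathfrak B}$, summing over the cells with a given label then proves the proposition.

Fix a non-zero cell. For unmarked $j$, put $\chi_j=\chi_{\hat g_j}(G_j)$ at scale $\rho$, and $D_j=\chi_j(G_j-\tilde g_j)$. By (c) and (5),

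$$\|\chi_jG_j\|_{\mathfrak B}\le C|\hat g_j|,\qquad\|D_j\|_{\mathfrak B}\le C(\rho R^2+\nu^{-2})\le1/\nu.\tag{B.1}$$

### B.2 The nodes predict the other spins

**Lemma B.1.** *Let $j\in I_n$ be unmarked, let $S$ be a set of unmarked spins not containing $j$, and let $q\ge24$. Suppose that $S\cup\mathcal M$ supports any $q$ probes of the form $\zeta P_i$ with $|\zeta|=2$ and $i\in I_n$. Then*

$$\|f(1-\chi_j)G_{A\setminus S}\|_*\le\nu^{Ck_0}\delta^{q/2}.$$

*Proof.* On the support of $f$, each marked $G_i$ equals $\chi_{g_i}(G_i)G_i$, with the cutoff taken at the scale of $i$. This function has $\mathfrak B$-norm at most $CR$. By (A.1), we may therefore remove the factor $G_{\mathcal M}$ at a cost of $\nu^{Ck_0}$. It remains to bound the sum over $g\in\mathcal N_\delta$ of

$$F_g=f(1-\chi_j)\,\phi_g(G_j)\,G_{A\setminus(S\cup\mathcal M)}.$$

Suppose that $|g-\hat g_j|\le R^{-7}$. Every $x$ in the support of $\phi_g$ then has $|x-\hat g_j|\le R^{-6}$ and $|x|\le2R^2$. Hence $|x^{-1}\hat g_j-1|\le2\rho$, so $\chi_j=1$ there and $F_g=0$.

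We may thus assume that $|g-\hat g_j|>R^{-7}$, which implies $|g|\le2R^9|g-\hat g_j|$. Let $c$ be a largest entry of $g-\hat g_j$, so that $|c|\ge|g|/(4R^9)$. Let $u$ be the corresponding entry of $G_j-\hat g_j$. By (A.4) at scale $\delta$, on the support of $F_g$ we have $u=c+h$ with $\|h\|_{\mathfrak B}\le C\delta|g|\le|c|/2$. Lemma A.2 gives

$$\|F_g\|_*\le(8R^9/|g|)^q\,\|u^qF_g\|_*.\tag{B.2}$$

We now express $u$ in a second way. For each path, $G^t(P)$ is an entire function of $P$. It is the sum of its Taylor polynomial of degree less than $r$ and the remainder

$$\frac1{2\pi i}\oint_{|\zeta|=2}\frac{G^t(\zeta P)\,d\zeta}{\zeta^r(\zeta-1)}.$$

By (4), the Taylor polynomials cancel in $G_j-\sum_i\lambda_{ji}G_i$. On the support of $f$, therefore,

$$G_j-\hat g_j=\int G^t(X)\,d\mu(X)+\sum_i\lambda_{ji}\,\chi_{g_i}(G_i)(G_i-\hat g_i).$$

Here $\mu$ is a complex measure on the probes named in the lemma. It does not depend on the path, and its total variation is at most $2\delta(1+r^d)$. The sum on the right has $\mathfrak B$-norm at most $Cr^dR\delta$.

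Expanding $u^q$ and applying Lemma A.1 to each term gives $\|u^qF_g\|_*\le\nu^{Ck_0}(\nu R\delta)^q$. Together with (B.2), this yields

$$\|F_g\|_*\le\nu^{Ck_0}(R^{11}\delta/|g|)^q.$$

By (b), $\sum_g|g|^{-q}\le C\delta^{-6}$. The lemma follows, since $R^{11}\le\delta^{-1/4}$ and $q\ge24$. ∎

### B.3 Discarded labels

Let $Z$ be the union of the $k_1$ removed $d$-sets. In $\langle fG_A\rangle_t$, replace $G_j$ by $\chi_jG_j$ for $j\in Z$, one spin at a time.

The anchors consist of $k_0/d$ blocks, so by (∗) Lemma B.1 applies with $q=k_0/(6d)$. Take $S$ to be the spins already replaced, and bound their factors by (B.1). Each replacement causes an error of at most

$$\nu^{Ck_1}\delta^{k_0/(12d)}=\nu^{(Ca-a^2/(12d))\ell k_0},$$

which is negligible for large $a$. The spins of $Z$ are unfrozen, so by (B.1) the resulting operator has norm at most $\nu^{3dk_1}\|fG_{A\setminus Z}\|_*$.

Each removed set has volume at least $v(A)/2$. By Cramer's rule, it expresses $P_{i_*}$ with coefficients in $[-2,2]$. By (∗), $Z$ therefore supports $q=k_1/6$ probes equal to $P_{i_*}$.

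Let $c$ be a largest entry of $g_{i_*}$, and $u$ the corresponding entry of $G_{i_*}$. Then $|c|\ge R/C$. By (A.4), on the support of $f$ we have $u=c+h$ with $\|h\|_{\mathfrak B}\le C\rho|g_{i_*}|\le|c|/2$. Lemmas A.2 and A.1 give

$$\|fG_{A\setminus Z}\|_*\le2\|f\|_{\mathfrak B}\,(C/R)^{k_1/6}\le\nu^{Ck_0-4dk_1}.$$

The resulting operator thus has norm at most $\nu^{Ck_0-dk_1}$, and the cell is negligible.

### B.4 Retained labels

With products running over the unmarked spins, define two operator-valued polynomials in a complex variable $w$:

$$p_0(w)=\Big\langle fG_{\mathcal M}\prod_j\big(G_j+(w-1)D_j\big)\Big\rangle_t,$$

$$p(w)=\Big\langle fG_{\mathcal M}\prod_j\big(\chi_jG_j+(w-1)D_j\big)\Big\rangle_t .$$

Then $p_0(1)=\langle fG_A\rangle_t$. The $j$th factor of $p$ equals $\chi_j\big(\tilde g_j+w(G_j-\tilde g_j)\big)$. So the coefficients of $p$ of degree at most $k$ lie in $\mathcal O_\gamma$.

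Let $|w|\le2$. Expanding the product and using (B.1) and Lemma A.1 gives

$$\|p_0(w)\|\le2\|f\|_{\mathfrak B}(1+3/\nu)^L\le\nu^{Ck_0}.$$

Now pass from $p_0$ to $p$ one factor at a time, in increasing order of $j$. The difference at $j\in I_n$ has the factor $(1-\chi_j)G_j$ on spin $j$. Each earlier unmarked factor has $\mathfrak B$-norm at most $R^3$. Expanding the later factors costs at most $(1+3/\nu)^L\le e^3$.

In each resulting term, apply Lemma B.1 with $S$ consisting of the earlier unmarked spins and those later spins that carry a factor $D_i$. The set $S\cup\mathcal M$ contains the first $2^nk_0$ spins. By (∗), we may take $q=2^nk_0/(6d)\ge j/(12d)$. Since $j>k_0$, the difference has norm at most

$$e^3R^{3j}\,\nu^{Ck_0}\,\delta^{j/(24d)}\le\nu^{-a\ell j}$$

for large $a$. Summing over $j$ shows that $p(w)-p_0(w)$ is negligible on $|w|\le2$. In particular, $\|p(w)\|\le\nu^{Ck_0}$ on this disc.

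By Cauchy's estimate, truncating $p$ at degree $k$ changes $p(1)$ by at most $\nu^{Ck_0}2^{-k}$, which is negligible. The truncated value lies in $\mathcal O_\gamma$ and differs negligibly from $\langle fG_A\rangle_t$. This proves Proposition 3. ∎

## References

[1] M. Gaudin, J. Physique **37**, 1087 (1976).

[2] P. W. Claeys, C. Dimo, S. De Baerdemacker and A. Faribault, *Integrable spin-½ Richardson-Gaudin XYZ models in an arbitrary magnetic field*, arXiv:1810.06059.

[3] A. Faribault and C. Dimo, arXiv:1812.06428.

[4] T. Skrypnyk, *Elliptic Gaudin-type model in an external magnetic field and modified algebraic Bethe ansatz*, Nucl. Phys. B (2023).

[5] T. Villazon, A. Chandran and P. W. Claeys, arXiv:2001.10008.

[6] N. Bansal, S. Bravyi and B. M. Terhal, arXiv:0705.1115.

[7] J. Takahashi, S. Slezak and E. Crosson, arXiv:2411.01452.

[8] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

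[9] *The Local Hamiltonian problem on a line of qubits is QMA-complete*, arXiv:2612.40049.

[10] D. Kim and T. Kuwahara, arXiv:2411.02140.

[11] S. Bravyi and D. Gosset, arXiv:1609.00735.

[12] S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu and Z. Li, arXiv:2610.02130.

[13] J. Jiang, N. Ju, O. Parekh, C. Rayudu and A. Zhao, arXiv:2610.02167.

[14] N. V. Prokof'ev and P. C. E. Stamp, arXiv:cond-mat/0001080.

[15] S. Bera, S. Florens, H. U. Baranger, N. Roch, A. Nazir and A. W. Chin, arXiv:1307.5681.

[16] P. Eymard, Bull. Soc. Math. France **92**, 181 (1964).

[17] B. Awerbuch and R. Kleinberg, J. Comput. Syst. Sci. **74**, 97 (2008).

[18] P. Erdős, as reported in K. F. Roth, J. London Math. Soc. **26**, 198 (1951).

[19] R. F. Werner, Phys. Rev. A **58**, 1827 (1998).
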